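\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\wK}{\widetilde{K}}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The stable range of quantized branching coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $q$-analogues of the branching coefficients from a classical group to a Levi subgroup stabilize when both weights are translated by multiples of $(1,\dots,1)$. For $SO_{2n+1}$ we determine exactly when this happens, for every Levi subgroup and every pair of partitions. The answer is given by Horn's inequalities. For $Sp_{2n}$ and $SO_{2n}$ we obtain a range which is exact when the parts of the two partitions have the same parity, and always exact up to a constant depending only on $n$. These results rest on a principle, valid in all Lie types, which lifts stability from $q=1$ to the $q$-analogues.
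\end{abstract}

\section{Introduction}

Let $G$ be one of the groups $SO_{2n+1}$, $Sp_{2n}$, $SO_{2n}$ and let $L$ be a standard Levi subgroup. The multiplicity of the irreducible $L$-module $V_L(\mu)$ in the irreducible $G$-module $V(\lambda)$ is an alternating sum of values of a partition function. Recording the number of roots in each decomposition turns it into a polynomial $K_{\lambda,\mu}(q)$, which is Lusztig's $q$-analogue of weight multiplicity when $L$ is a torus. Set $\kappa=(1,\dots,1)$. Lecouvey \cite{L1} showed that $K_{\lambda+k\kappa,\mu+k\kappa}(q)$ equals a limit $\wK_{\lambda,\mu}(q)$ independent of $k$ as soon as
\begin{equation}\label{old}
2k\geq|\lambda|-|\mu|.
\end{equation}
His main results (Theorems 3.2.4 and 4.4.2 of \cite{L1}) assume that $L$ is a product of linear groups, and use a modified weight on the short roots of $SO_{2n+1}$. In the range (\ref{old}) they write the limit as a combination of type $A$ polynomials, whose coefficients are branching multiplicities from $G$ to $GL_n$. They also identify it with a $q$-analogue of a tensor product multiplicity.

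\noindent The limit is now much better understood. For rectangular partitions, Lecouvey, Okado and Shimozono \cite{LOS} equated it with a one-dimensional sum. Blasiak, Morse and Pun \cite{BMP} proved that the type $A$ polynomials have nonnegative coefficients for every dominant $\mu$, and Kato \cite{Ka} proved the underlying vanishing theorem. When $L$ is a torus, stable limits for all root systems are studied in \cite{L2}. To our knowledge, the point at which the limit is reached has not been determined. For $q=1$, stabilization is an instance of a general phenomenon (see \cite{Pa}), and Pelletier \cite{Pe} has used the Hilbert--Mumford criterion to bound it for Kronecker coefficients. There are also tableau rules for some classical branching coefficients outside the stable range \cite{Kw,JK}.

\bigskip

\noindent Our purpose is to replace (\ref{old}) by the optimal condition, with no hypothesis on $L$. The main result is Theorem \ref{main}. For $G=SO_{2n+1}$ and $\wK_{\lambda,\mu}(1)\neq0$ it states that
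\[
K_{\lambda+k\kappa,\mu+k\kappa}(q)=\wK_{\lambda,\mu}(q)\iff 2(k+u)\geq h .
\]
Here $u$ is $\lambda_n$ or $\min(\lambda_n,\mu_n)$ according to $L$, and $h$ is the smallest slack in an explicit family of Horn inequalities. For instance, if $L=GL_p\times GL_{n-p}$ and $\mu=0$, the exact condition is $2k\geq\lambda_1-\lambda_n$, whereas (\ref{old}) requires $2k\geq|\lambda|$. For $Sp_{2n}$ and $SO_{2n}$ we give sufficient conditions which are also necessary when all the parts of $\lambda$ and $\mu$ have the same parity. For $Sp_{2n}$ this proviso cannot be dropped. For $SO_{2n}$ with $n\geq 8$, necessity uses the recent preprint \cite{OA}; nothing else depends on it. We also extend the tensor product interpretation of the limit to Levi subgroups with an orthogonal or symplectic factor (Proposition \ref{bgg}), and Lecouvey's decomposition to the new range (Corollary \ref{dec}).

\noindent Equality at $q=1$ does not formally imply equality of polynomials. The positivity which would give this implication is closely related to Broer's conjecture (Conjecture 3.1.4 of \cite{L1}), and we do not use it. We prove instead, for every simple group, that a bound which holds at $q=1$ for all the dilations of $(\lambda,\mu)$ holds for the $q$-analogues (Corollary \ref{lift}). The tool is Teleman's quantization theorem \cite{T}. We then compute the best such bound by applying one simple reflection to the inequalities of Berenstein and Sjamaar \cite{BS} (Theorem \ref{general}).

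\bigskip

Section 2 fixes the notation and recalls the results we need. Section 3 treats an arbitrary simple group and an arbitrary fundamental weight. Section 4 specializes to the classical groups and proves the main theorem. Section 5 says what remains open.

\section{Background}

\subsection{The $q$-analogues and their stable limit}

Let $G$ be a simply connected simple complex group; an orthogonal group is tacitly replaced by its spin cover. Fix opposite Borel subgroups $B,B^-$ meeting in a maximal torus $T$. Write $R^+$ for the roots of $B$, $W$ for the Weyl group, and $w\circ\lambda=w(\lambda+\rho)-\rho$. Let $I$ be a proper subset of the simple roots, $L$ the corresponding Levi subgroup, $B_L=B\cap L$, and $U_L$ the unipotent radical of $B_L$. Let $S_I$ be the set of positive roots which are not roots of $L$, and $\mathfrak n_I$ the sum of their root spaces. Set
\[
\prod_{\beta\in S_I}\frac1{1-qe^\beta}=\sum_\gamma\mathcal P_q(\gamma)e^\gamma,\qquad
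K_{\lambda,\mu}(q)=\sum_{w\in W}(-1)^{\ell(w)}\mathcal P_q(w\circ\lambda-\mu).
\]
If $\lambda$ is dominant and $\mu$ is $L$-dominant, then $K_{\lambda,\mu}(1)=[V(\lambda):V_L(\mu)]$.

\noindent Fix a simple root $\alpha$, which may belong to $I$, and let $\omega$ be its fundamental weight. For $j$ large, $K_{\lambda+j\omega,\mu+j\omega}(q)$ equals
\[
\wK_{\lambda,\mu}(q)=\sum_{w\in W,\ w\omega=\omega}(-1)^{\ell(w)}\mathcal P_q(w\circ\lambda-\mu).
\]

\begin{definition}
We denote by $j_q(\lambda,\mu)$ the least $j\in\N$ such that $K_{\lambda+i\omega,\mu+i\omega}(q)=\wK_{\lambda,\mu}(q)$ for all $i\geq j$. The integer $j_1(\lambda,\mu)\leq j_q(\lambda,\mu)$ is defined in the same way after setting $q=1$.
\end{definition}

\noindent We will use the following consequence of Kostant's theorem on Lie algebra cohomology. It holds for any connected reductive group in place of $L$. For a rational $L$-module $E$ and an $L$-dominant weight $\mu$,
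\begin{equation}\label{kostant}
H^i(U_L,E)_\mu=0\qquad(i>0).
\end{equation}

\subsection{Semistability}

A point is semistable for a linearized line bundle if some invariant section of a positive power does not vanish there.

\begin{theorem}[Teleman]\label{tel}
Let $X$ be a smooth irreducible projective $G$-variety and $\cL$ a globally generated linearized line bundle. If $H^0(X,\cL^N)^G=0$ for all $N\geq1$, then $H^i(X,\cL)^G=0$ for all $i$.
\end{theorem}

\noindent Indeed, $\cL$ maps $X$ into the unstable locus of a projective space. By (1.2) of \cite{T} and its proof, $X$ then has a Kirwan--Ness stratification with empty semistable stratum, to which $\cL$ is strictly adapted. The statement is now (2.11) and (2.12.i) of \cite{T}.

\bigskip

\noindent For a nonzero rational coweight $\zeta$, let $P(\zeta)$ be the parabolic subgroup whose roots $\beta$ satisfy $\langle\beta,\zeta\rangle\geq0$. The $T$-fixed points of $G/P(\zeta)$ are indexed by $\xi\in W\zeta$, the point $x_\xi$ having stabilizer $P(\xi)$. By a \emph{pair} we mean $(\zeta,\xi)$ with $\xi\in W\zeta$. It is \emph{fundamental} if $W\zeta$ contains a fundamental coweight. Set
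\[
Y_\zeta=\overline{B_Lx_\zeta},\qquad X^\xi=\overline{B^-x_\xi},\qquad
Z(\zeta,\xi)=\{gB^-\in G/B^-\mid Y_\zeta\cap gX^\xi\neq\emptyset\}.
\]
The sets $Z(\zeta,\xi)$ are closed, and only finitely many of them are distinct. The pair is \emph{admissible} if $[Y_\zeta]\cdot[X^\xi]\neq0$ in $H^*(G/P(\zeta))$. By Kleiman's theorem, this means that $Z(\zeta,\xi)=G/B^-$. Such pairs index the inequalities of \cite{BS}.

\noindent Let $\cO(\lambda)=G\times^{B^-}\C_\lambda$, so that $H^0(G/B^-,\cO(\lambda))=V(\lambda)$. For $\lambda$ dominant and $\mu$ $L$-dominant, consider the line bundle $\cL_{\lambda,\mu}=(L\times^{B_L}\C_{-\mu})\boxtimes\cO(\lambda)$ on the $L$-variety $L/B_L\times G/B^-$.

\begin{lemma}\label{HM}
The point $(B_L,y)$ is semistable for $\cL_{\lambda,\mu}$ if and only if $\langle\lambda,\xi\rangle\geq\langle\mu,\zeta\rangle$ for all pairs with $y\in Z(\zeta,\xi)$. It suffices to test the fundamental pairs.
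\end{lemma}

\begin{proof}
This is the Hilbert--Mumford criterion. Up to conjugation by its own parabolic subgroup, a one-parameter subgroup of $L$ has the form $b\zeta b^{-1}$ with $b\in B_L$. If $y=gB^-$ and $bx_\zeta\in gB^-x_\xi$, its destabilizing weight is $\langle\mu,\zeta\rangle-\langle\lambda,\xi\rangle$. This weight can only increase on the boundaries of the two cells, so the cells may be replaced by their closures. Finally, write $(\zeta,\xi)=(w\chi,w'\chi)$ with $\chi$ dominant and expand $\chi$ in fundamental coweights. Projection to the quotients by maximal parabolic subgroups shows that $y$ lies in the sets $Z$ of the resulting fundamental pairs.
\end{proof}

\subsection{Horn's inequalities}

We write $\langle\ ,\ \rangle$ also for the Hall scalar product, and call $\theta$ a \emph{constituent} of a symmetric function $F$ if $\langle F,s_\theta\rangle\neq0$. To $J=\{j_1<\dots<j_e\}\subset\{1,\dots,n\}$ we attach the partition $\mathrm p(J)=(j_e-e,\dots,j_1-1)$. A \emph{Horn tuple} $(J;J_0,\dots,J_r)$ consists of nonempty subsets of the same size such that $\mathrm p(J)$ is a constituent of $\prod_i s_{\mathrm p(J_i)}$. In that case $\mathrm p(J_0)\subset\mathrm p(J)$, so $1\in J$ implies $1\in J_0$. Write $\pi_J=\sum_{j\in J}\pi_j$. The next result incorporates the saturation theorem of Knutson and Tao \cite{KT}.

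\begin{theorem}[Fulton \cite{F}]\label{fulton}
Let $\pi,\pi^0,\dots,\pi^r$ be partitions with at most $n$ parts. Then $\pi$ is contained in a constituent of $\prod_i s_{\pi^i}$ if and only if, for every Horn tuple, the \emph{slack} $\sum_i\pi^i_{J_i}-\pi_J$ is nonnegative.
\end{theorem}

\section{The stable range for a simple Lie group}

\subsection{From $q=1$ to the $q$-analogues}

Let $D\subset G/B^-$ be the Schubert divisor on which the highest weight vector $v_\omega\in V(\omega)$ vanishes. It is irreducible, normal and $B$-stable, and its Bott--Samelson resolution $\widetilde D\to D$ is rational. For $\lambda$ dominant, $\cO(\lambda)$ has no higher cohomology on $D$, and there is an exact sequence of $B$-modules
\begin{equation}\label{seq}
0\to V(\lambda)\otimes\C_\omega\to V(\lambda+\omega)\to H^0(D,\cO(\lambda+\omega))\to0
\end{equation}
(see Chapter 3 of \cite{BrK}).

\noindent For $\lambda$ dominant and $\mu$ $L$-dominant, let $\Delta(\lambda,\mu)$ be the dimension of the space of $B_L$-eigenvectors of weight $\mu$ in $H^0(D,\cO(\lambda))$. Equivalently,
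\[
\Delta(\lambda,\mu)=\dim H^0(\mathcal D,\cL_{\lambda,\mu})^L,\qquad \mathcal D=L\times^{B_L}D\subset L/B_L\times G/B^-.
\]
By (\ref{kostant}) and (\ref{seq}),
\begin{equation}\label{incr}
K_{\lambda+\omega,\mu+\omega}(1)-K_{\lambda,\mu}(1)=\Delta(\lambda+\omega,\mu+\omega)\geq0.
\end{equation}

\begin{proposition}\label{graded}
Let $\lambda,\mu$ be dominant, and set $\lambda^+=\lambda+\omega$, $\mu^+=\mu+\omega$. If $\Delta(N\lambda^+,N\mu^+)=0$ for all $N\geq1$, then $K_{\lambda^+,\mu^+}(q)=K_{\lambda,\mu}(q)$.
\end{proposition}

\begin{proof}
For a finite dimensional $B$-module $E$, set
\[
\mathrm e(E)=\sum_i(-1)^i\dim H^i(G/B,G\times^BE)^G.
\]
By the Borel--Weil--Bott theorem, this is the constant term of $\mathrm{ch}(E)\prod_{\beta\in R^+}(1-e^{-\beta})$. Weyl's formula and (\ref{seq}) therefore give
\begin{equation}\label{diff}
K_{\lambda^+,\mu^+}(q)-K_{\lambda,\mu}(q)=\sum_{d\geq0}q^d\,\mathrm e\bigl(S^d\mathfrak n_I^*\otimes H^0(D,\cO(\lambda^+))\otimes\C_{-\mu^+}\bigr).
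\end{equation}
Let $z\in\mathrm{Lie}\,T$ take the value $0$ on $I$ and $1$ on the other simple roots. Then $z$ is fixed by $B_L$ and $\mathrm{Ad}(B)z=z+\mathfrak n_I$. In particular $\mathfrak s=\C z\oplus\mathfrak n_I$ is $B$-stable. Consider the smooth projective variety $X$ and the equivariant map
\[
X=G\times^B(\mathbb P(\mathfrak s)\times\widetilde D)\longrightarrow G/B\times\mathbb P(\mathfrak g)\times G/B^-.
\]
For $d\geq0$, let $\cL_d$ be the pullback of $(G\times^B\C_{-\mu^+})\boxtimes\cO(d)\boxtimes\cO(\lambda^+)$. It is globally generated because $\mu^+$ is dominant for $G$. Along $X\to G/B$, the bundle $\cL_d^N$ has no higher direct images, and its direct image has fibre
\[
E_{d,N}=S^{Nd}\mathfrak s^*\otimes H^0(D,\cO(N\lambda^+))\otimes\C_{-N\mu^+}.
\]
An element of $H^0(X,\cL_d^N)^G=E_{d,N}^B$ is a homogeneous $B$-equivariant polynomial map from $\mathfrak s$ to $H^0(D,\cO(N\lambda^+))\otimes\C_{-N\mu^+}$. Its value at $z$ is $B_L$-invariant, hence zero by hypothesis. So the map vanishes on $z+\mathfrak n_I$, and by homogeneity it is zero.

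Theorem \ref{tel} now gives $\mathrm e(E_{d,1})=0$ for all $d$. As a $T$-module, $S^d\mathfrak s^*=\bigoplus_{i\leq d}S^i\mathfrak n_I^*$. Thus all the partial sums of the coefficients in (\ref{diff}) vanish, and so do the coefficients.
\end{proof}

\begin{corollary}\label{lift}
Let $\lambda,\mu$ be dominant and let $t\geq0$ be real. If $j_1(N\lambda,N\mu)\leq Nt$ for all $N\geq1$, then $j_q(\lambda,\mu)\leq\lfloor t\rfloor$.
\end{corollary}

\begin{proof}
For every integer $i>t$, (\ref{incr}) gives $\Delta(N\lambda+Ni\omega,N\mu+Ni\omega)=0$ for all $N$. By the proposition, the polynomials at the steps $i-1$ and $i$ agree.
\end{proof}

\subsection{The reflected inequalities}

\begin{definition}
For dominant weights $\lambda,\mu$, set
\[
\tau(\lambda,\mu)=\min\frac{\langle\lambda,s_\alpha\xi\rangle-\langle\mu,\zeta\rangle}{\langle\omega,\zeta-s_\alpha\xi\rangle},
\]
where $(\zeta,\xi)$ runs over the admissible fundamental pairs for which the denominator is positive.
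\end{definition}

\noindent Let $\omega^\vee$ be the fundamental coweight attached to $\alpha$. The pair $(\omega^\vee,\omega^\vee)$ is admissible with denominator $1$, so
\begin{equation}\label{trace}
\tau(\lambda,\mu)\leq\langle\lambda-\mu,\omega^\vee\rangle-\langle\lambda,\alpha^\vee\rangle.
\end{equation}
For the classical groups, this single pair will already give a range containing (\ref{old}). The idea of producing divisors by modifying Schubert data by a simple reflection, used in the next lemma, comes from the work of Belkale and Kiers \cite{BK}.

\begin{lemma}\label{reflect}
If $\langle\omega,\zeta-\xi\rangle>0$, then $Z(\zeta,\xi)\subset D$. Equality holds if and only if $(\zeta,s_\alpha\xi)$ is admissible.
\end{lemma}

\begin{proof}
The vector $v_\omega$ defines an invariant section of $\cL_{\omega,\omega}$, so $(B_L,y)$ is semistable for this bundle when $y\notin D$. The inclusion follows from Lemma \ref{HM}.

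Let $P_\alpha\supset B^-$ be the minimal parabolic subgroup attached to $\alpha$, and $p:G/B^-\to G/P_\alpha$ the projection. The variety $P_\alpha X^\xi$ is the larger of $X^\xi$ and $X^{s_\alpha\xi}$. The set $Z(\zeta,\xi)$ meets every fibre of $p$ if and only if $Y_\zeta$ meets every translate of $P_\alpha X^\xi$.

Suppose $(\zeta,s_\alpha\xi)$ admissible. Lemma \ref{HM} gives $\langle\omega,s_\alpha\xi\rangle\geq\langle\omega,\zeta\rangle>\langle\omega,\xi\rangle$, so $P_\alpha X^\xi=X^{s_\alpha\xi}$. Hence $Z(\zeta,\xi)$ meets every fibre, has codimension at most one, and equals $D$.

Conversely, suppose $Z(\zeta,\xi)=D$. This divisor meets every fibre, since $\cO(\omega)$ has degree one on the fibres. So $Y_\zeta$ meets every translate of $P_\alpha X^\xi$, but not every translate of $X^\xi$. Therefore $(\zeta,s_\alpha\xi)$ is admissible.
\end{proof}

\begin{theorem}\label{general}
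Let $\lambda,\mu$ be dominant and $\tau=\tau(\lambda,\mu)$. Then
\[
j_q(\lambda,\mu)\leq\max(0,\lfloor\tau\rfloor).
\]
If moreover $\wK_{\lambda,\mu}(1)\neq0$ and $\tau>0$, then:
\begin{enumerate}
\item[(i)] $j_q(N\lambda,N\mu)=j_1(N\lambda,N\mu)=N\tau$ for all sufficiently divisible $N$;
\item[(ii)] $j_1(\lambda,\mu)\geq\tau-c_G$ for a constant $c_G$ depending only on $G$;
\item[(iii)] if $G$ has type $A$ or $D$ and $\tau$ is an integer, then $j_q(\lambda,\mu)=j_1(\lambda,\mu)=\tau$.
\end{enumerate}
\end{theorem}

\noindent Assertion (iii) uses tensor product saturation for the proper Levi subgroups of $G$. This is the statement that if three dominant weights sum to an element of the root lattice, and the tensor product attached to some dilation of them has a nonzero invariant, then so does the original tensor product. It is proved in \cite{KT} for type $A$, in \cite{KKM,Ki} for $D_4,D_5,D_6$, and in \cite{OA} for all $D_n$.

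\begin{proof}
Write $\lambda_t=\lambda+t\omega$ and $\mu_t=\mu+t\omega$. Let $\Gamma$ be the set of pairs of weights on which $\Delta$ is nonzero. It is the set of degrees of the ring $\bigoplus H^0(\mathcal D,\cL_{\lambda',\mu'})^L$. This ring is a domain, and it is finitely generated because the bundles are globally generated and $L$ is reductive. So $\Gamma$ is a finitely generated semigroup.

Apply Lemma \ref{HM} to a general point of $D$. For $t$ rational, $(\lambda_t,\mu_t)$ lies in the cone $\mathbb Q_{\geq0}\Gamma$ if and only if $\lambda_t$ is dominant, $\mu_t$ is $L$-dominant, and
\[
F_t(\zeta,\xi):=\langle\mu,\zeta\rangle-\langle\lambda,\xi\rangle+t\langle\omega,\zeta-\xi\rangle\leq0
\]
for all fundamental pairs with $D\subset Z(\zeta,\xi)$. Among these finitely many conditions, only those with $\langle\omega,\zeta-\xi\rangle>0$ bound $t$ from above. By Lemma \ref{reflect}, they amount to $t\leq\tau$. Proposition \ref{graded} then gives the upper bound for $j_q$.

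Now suppose $\wK_{\lambda,\mu}(1)\neq0$. For $j$ large, take a $B_L$-eigenvector of weight $\mu_j$ in $V(\lambda_j)$, regard it as a section, and divide it by the largest possible power of $v_\omega$. The quotient does not vanish on $D$, so $(\lambda_t,\mu_t)\in\Gamma$ for some $t\in\mathbb Z$. Consequently $(\lambda_\tau,\mu_\tau)\in\mathbb Q_{\geq0}\Gamma$. Together with (\ref{incr}) and the homogeneity of $\tau$, this proves (i).

Let $\gamma_1,\dots,\gamma_p$ generate $\Gamma$, and maximize $t$ subject to $\sum x_i\gamma_i-t(\omega,\omega)=(\lambda,\mu)$ and $x_i\geq0$. This linear program has value $\tau$ and has an integral feasible point. By Theorem 1 of \cite{CGST}, its integral optimum differs from $\tau$ by at most a constant depending only on the constraint matrix. With (\ref{incr}), this proves (ii).

\smallskip
For (iii) we must show that $\Delta(\lambda_\tau,\mu_\tau)\neq0$. We adapt to $\mathcal D$ the reduction rule of Roth and Ressayre \cite{Ro,Re}. The pairs with $D\subset Z(\zeta,\xi)$ form, together with $0$, a finite union $\mathcal A$ of rational polyhedral cones, and $F_\tau\leq0$ on $\mathcal A$. Fix a $W$-invariant Euclidean norm and a small rational $\epsilon>0$. Let $(\zeta,\xi)\in\mathcal A$ be the pair of an optimal destabilizing one-parameter subgroup, in the sense of Kempf \cite{Ke}, at a general point of $\{B_L\}\times D$ for $t=\tau+\epsilon$. It maximizes $F_{\tau+\epsilon}(\zeta,\xi)/\|\zeta\|$ on $\mathcal A$, and the maximum is positive.

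We claim that $F_\tau(\zeta,\xi)=0$. On each cone of $\mathcal A$, the function $-F_\tau$ is at least a fixed positive multiple of the distance to the face $\{F_\tau=0\}$. For small $\epsilon$, projecting a point outside this face onto it therefore increases $F_{\tau+\epsilon}$ strictly, and it does not increase the norm. This proves the claim. It follows that $\langle\omega,\zeta-\xi\rangle>0$, so $Z(\zeta,\xi)=D$.

Choose $w\in W$ with $w\xi=\zeta$. Set $P_L=L\cap P(\zeta)$, let $G^\zeta$ and $L^\zeta$ be the centralizers of $\zeta$, and put
\[
C=L^\zeta B_L/B_L\times G^\zeta wB^-/B^-\ \subset\ S=\overline{P_LB_L}/B_L\times\overline{P(\zeta)wB^-}/B^-.
\]
The proper map $L\times^{P_L}S\to L/B_L\times G/B^-$ has fibre $Y_\zeta\cap gX^\xi$ over $(B_L,gB^-)$, so its image is $\mathcal D$. Every point of a general fibre gives an optimal one-parameter subgroup. By Kempf's uniqueness theorem, this fibre is a single point. Since $\mathcal D$ is normal, we get $H^0(\mathcal D,\cL)^L=H^0(S,\cL)^{P_L}$ for $\cL=\cL_{N\lambda_\tau,N\mu_\tau}$ and all $N\geq1$.

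The variety $S$ is the closure of the attracting set of $C$, and $\zeta$ acts trivially on $\cL|_C$. Hence the weights of $\zeta$ on $H^0(S,\cL)$ are nonpositive, and the part of weight zero injects into $H^0(C,\cL)$. This injection is onto, because it is nonzero and its target is irreducible under $L^\zeta\times G^\zeta$. The nilradical of $\mathrm{Lie}\,P_L$ raises weights, so it kills the part of weight zero. Thus
\[
\Delta(N\lambda_\tau,N\mu_\tau)=\dim H^0(C,\cL)^{L^\zeta}.
\]
This is the branching coefficient from $G^\zeta$ to its Levi subgroup $L^\zeta$ for the modules with extremal weights $Nw\lambda_\tau$ and $N\mu_\tau$. It is nonzero for some $N$. So $w\lambda_\tau-\mu_\tau$ lies in the span of the roots of $G^\zeta$. It also lies in the root lattice of $G$, hence in that of $G^\zeta$.

Finally, by \cite{PRV}, a Levi branching coefficient $[V(\lambda'):V_{L'}(\mu')]$ equals the multiplicity of $V(\mu'+\chi)$ in $V(\lambda')\otimes V(\chi)$ for every sufficiently dominant character $\chi$ of $L'$. Saturation for $G^\zeta$ therefore gives the nonvanishing for $N=1$.
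\end{proof}

\noindent\textbf{Remark.} For an admissible pair we have $\langle\omega,\zeta\rangle\leq\langle\omega,\xi\rangle$. So the denominators in the definition of $\tau$ are positive integers bounded by $\langle\alpha,\xi\rangle$. The numerators are integers when $\lambda-\mu$ lies in the root lattice. Then $\tau\in\mathbb Z$ in type $A$, and $\tau\in\frac12\mathbb Z$ in type $D$.

\section{The stable range for the classical groups}

From now on $G$ is $SO_{2n+1}$ or $Sp_{2n}$ with $n\geq2$, or $SO_{2n}$ with $n\geq3$. We take $\alpha=\alpha_n$, which is respectively $\eps_n$, $2\eps_n$ and $\eps_{n-1}+\eps_n$. Thus $\kappa=\omega$ for $Sp_{2n}$ and $\kappa=2\omega$ otherwise.

\subsection{A duality with tensor product multiplicities}

Write $L=GL_{\eta_1}\times\dots\times GL_{\eta_r}\times G_m$, where $G_m$ has the type of $G$ and rank $m\geq0$. Split the $L$-dominant weight $\mu$ accordingly as $(\mu^{(1)},\dots,\mu^{(r)},\nu)$. For $SO_{2n}$ this notation leaves out the sets $I$ containing $\alpha_n$ but not $\alpha_{n-1}$; they are allowed again in Theorem \ref{main}(iii).

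Fix $a>0$ at least as large as all the coordinates of $\lambda$ and $\mu$, and congruent to them modulo $\mathbb Z$. For a weakly decreasing sequence $\gamma=(\gamma_1,\dots,\gamma_l)$, set $\wh\gamma=(a-\gamma_l,\dots,a-\gamma_1)$. When $\lambda,\mu$ are translated by $k\kappa$ we replace $a$ by $a+k$, so that $\wh\lambda$, $\wh\nu$ and the $\wh\mu^{(p)}$ do not change. Set
\[
f=\prod_{p=1}^rs_{\wh\mu^{(p)}},\qquad
\mathfrak D(\varphi,\psi)=\sum_\sigma\langle f,\ s_{\varphi/\sigma}\,s_{\psi/\sigma}\,\Omega_G\rangle .
\]
Here $\Omega_G$ is the sum of all the Schur functions for $SO_{2n+1}$, of those with even rows for $Sp_{2n}$, and of those with even columns for $SO_{2n}$.

Let $MU\supset B$ be the maximal parabolic subgroup attached to $\alpha_n$, with Levi subgroup $M=GL_n$ and unipotent radical $U$. Let $W^M$ be the set of $w\in W$ such that $w\rho$ is $M$-dominant. For $w\in W^M$, the partition $\wh{w\circ\lambda}$ contains $\wh\lambda$.

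\begin{proposition}\label{bgg}
There is an exact sequence
\[
0\to\mathrm{Hom}_L(V_L(\mu),V(\lambda))\to C^0\to C^1\to C^2\to\cdots
\]
with $\dim C^i=\sum_{w\in W^M,\,\ell(w)=i}\mathfrak D(\wh{w\circ\lambda},\wh\nu)$. Moreover $\wK_{\lambda,\mu}(1)=\dim C^0=\mathfrak D(\wh\lambda,\wh\nu)$.
\end{proposition}

\begin{proof}
The dual of Lepowsky's resolution by generalized Verma modules \cite{Lep} is a right resolution of $V(\lambda)$ by $MU$-modules. Its $i$-th term is the sum of the induced modules $\C[U]\otimes V_M(w\circ\lambda)$ over $w\in W^M$ of length $i$. These modules are injective for $U'=U\cap L$, and their $U'$-invariants are rational $M\cap L$-modules. By (\ref{kostant}) for $M\cap L$, they have no higher $U_L$-cohomology in weight $\mu$. Their $U_L$-invariants of weight $\mu$ thus form a complex $C^\bullet$ which computes $H^\bullet(U_L,V(\lambda))_\mu$. The exactness follows from (\ref{kostant}) for $L$.

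Write $(\C^n)^*=A\oplus E$, with $E$ corresponding to the last $m$ coordinates. The $GL(A)\times GL(E)$-module $\C[U]^{U'}$ is the tensor product of $S(A\otimes E)$ with $S(A\oplus\Lambda^2A)$, $S(S^2A)$ or $S(\Lambda^2A)$, according to the type. The latter factor has character $\Omega_G$. After twisting by $\det^{-a}$, the module $V_M(w\circ\lambda)$ becomes
\[
S_\varphi(A\oplus E)=\bigoplus_\sigma S_{\varphi/\sigma}A\otimes S_\sigma E,\qquad\varphi=\wh{w\circ\lambda}.
\]
By the Cauchy formula, the multiplicity space of $S_{\wh\nu}E$ in $\C[U]^{U'}\otimes S_\varphi(A\oplus E)$ has character $\sum_\sigma s_{\varphi/\sigma}s_{\wh\nu/\sigma}\Omega_G$. Restricting to $\prod GL_{\eta_p}$ gives the stated dimensions. After a large translation by $k\kappa$, the terms with $w\neq1$ vanish for degree reasons. This gives the last assertion.
\end{proof}

\noindent\textbf{Remark.} By the Newell--Littlewood formula and Littlewood's restriction rule (see \cite{HTW}), $\mathfrak D(\wh\lambda,\wh\nu)$ is the multiplicity of $V^H(\wh\lambda)$ in
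\[
V^H(\wh\nu)\otimes S_{\wh\mu^{(1)}}(\mathcal V)\otimes\dots\otimes S_{\wh\mu^{(r)}}(\mathcal V).
\]
Here $N$ is large, and $(H,\mathcal V)$ is $(Sp_{2N},\C^{2N}\oplus\C)$, $(O_N,\C^N)$ or $(Sp_{2N},\C^{2N})$ for $G=SO_{2n+1}$, $Sp_{2n}$ or $SO_{2n}$ respectively. So the stable limit quantizes a tensor product multiplicity also when $m>0$. The factor $G_m$ contributes one irreducible tensor factor.

\begin{lemma}\label{skew}
If $\sigma\subset\pi\subset\theta$, then $s_{\theta/\pi}s_{\pi/\sigma}-s_{\theta/\sigma}$ is Schur positive.
\end{lemma}

\begin{proof}
Let $d=|\theta/\sigma|$. The skew Specht module of shape $\theta/\sigma$ is irreducible over the degenerate affine Hecke algebra $\C S_d\cdot\C[x_1,\dots,x_d]$, where the $x_i$ act as Jucys--Murphy elements (see \cite{OV}). Consider the span of the seminormal basis vectors indexed by the tableaux which pass through $\pi$. It is stable under the $x_i$, so it generates the module over $\C S_d$. Under the Young subgroup, it is the outer product of the skew Specht modules of shapes $\pi/\sigma$ and $\theta/\pi$. The module is therefore a quotient of the corresponding induced module.
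\end{proof}

\begin{lemma}\label{support}
If $\mathfrak D(\varphi,\psi)\neq0$, then $\varphi\cup\psi$ is contained in a constituent of $s_{\varphi\cap\psi}f$, where $\cup$ and $\cap$ refer to Young diagrams. The converse holds for $SO_{2n+1}$. It also holds for $Sp_{2n}$ when $\varphi$, $\psi$ and the $\wh\mu^{(p)}$ have even parts.
\end{lemma}

\begin{proof}
Put $\pi^+=\varphi\cup\psi$ and $\pi^-=\varphi\cap\psi$. Then $s_{\pi^+/\pi^-}=s_{\varphi/\pi^-}s_{\psi/\pi^-}$. First take $G=SO_{2n+1}$. For $F$ Schur positive, $\langle f,F\Omega_G\rangle\neq0$ means that a constituent of $F$ is contained in a constituent of $f$. By Lemma \ref{skew}, if some term of $\mathfrak D(\varphi,\psi)$ is nonzero, so is the term $\sigma=\pi^-$. Hence $\mathfrak D(\varphi,\psi)\neq0$ if and only if a constituent $\beta$ of $s_{\pi^+/\pi^-}$ is contained in a constituent $\gamma$ of $f$.

Suppose this holds, and let $d=|\gamma/\beta|$. Since $s_1^\perp$ is a derivation, $(s_1^\perp)^d(s_{\pi^-}s_\gamma)$ contains $s_{\pi^-}s_\beta$, hence $s_{\pi^+}$. So $\pi^+$ lies in a constituent of $s_{\pi^-}f$. Conversely, if $\theta\supset\pi^+$ and $\langle f,s_{\theta/\pi^-}\rangle\neq0$, Lemma \ref{skew} gives $\langle f,s_{\pi^+/\pi^-}s_{\theta/\pi^+}\rangle\neq0$. This settles $SO_{2n+1}$.

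In the other types $\Omega_G$ has fewer terms, so the direct implication follows. For the converse in type $C$, divide all the partitions by two. By Theorem \ref{fulton} they still satisfy the containment condition, so their sum $\mathfrak D$ of type $B$ is nonzero. Write it as a sum of products of Littlewood--Richardson coefficients, and double all the partitions in a nonzero product. The coefficients remain nonzero, and the partition coming from $\Omega_G$ now has even rows.
\end{proof}

\subsection{The exact range}

Set
\[
\pi^+=\wh\lambda\cup\wh\nu,\qquad\pi^-=\wh\lambda\cap\wh\nu,\qquad u=a-\pi^+_1 .
\]
Thus $u=\lambda_n$ if $m=0$, and $u=\min(\lambda_n,\mu_n)$ if $m>0$. When $\wK_{\lambda,\mu}(1)\neq0$, Lemma \ref{support} allows us to define
\[
h=\max\{\theta_1-\pi_1^+\mid\theta\supset\pi^+,\ \langle s_{\pi^-}f,s_\theta\rangle\neq0\}.
\]
This does not depend on $a$, since increasing $a$ by one adds a column of height $n$ to $\pi^+$ and to every constituent $\theta$. Theorem \ref{fulton}, applied to the partitions $\pi^++c\eps_1$, gives
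\begin{equation}\label{horn}
h=\min\Bigl(\pi^-_{J_0}+\sum_{p=1}^r\wh\mu^{(p)}_{J_p}-\pi^+_J\Bigr),
\end{equation}
the minimum being over the Horn tuples $(J;J_0,\dots,J_r)$ with $1\in J$.

\noindent We need one more lemma, a character form of skew Howe duality.

\begin{lemma}\label{sym}
Fix the type $B$ or $C$, and suppose that $\lambda$, $\mu$ and $a$ are integral. Then $K_{\lambda,\mu}(1)$ depends only on $a$ and on the partitions $\wh\lambda,\wh\nu,\wh\mu^{(1)},\dots,\wh\mu^{(r)}$. It is symmetric in $\wh\lambda$ and $\wh\nu$.
\end{lemma}

\begin{proof}
Write $\chi$ for the irreducible characters of the given type, and a prime for conjugation of partitions. By Weyl's formula, these characters are bialternants built from monic polynomials in $x_i+x_i^{-1}$. Laplace's expansion of a Vandermonde determinant gives the dual Cauchy identity (see \cite{BG})
\[
\prod_{i\leq n,\ j\leq a}(x_i+x_i^{-1}-t_j-t_j^{-1})=\sum_{\lambda\subset(a^n)}(-1)^{|\wh\lambda|}\chi_\lambda(x)\chi_{\wh\lambda'}(t).
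\]
Split the variables $x_i$ according to $L$. Expand the factor of $G_m$ by the same identity. By the usual dual Cauchy identity, the factor of a linear block is $\sum_\gamma(-1)^{|\wh\gamma|}s_\gamma(x)s_{\wh\gamma'}(t^{\pm1})$. Comparing coefficients, $K_{\lambda,\mu}(1)$ is the absolute value of the coefficient of $\chi_{\wh\lambda'}(t)$ in $\chi_{\wh\nu'}(t)\prod_ps_{(\wh\mu^{(p)})'}(t^{\pm1})$. This is symmetric because the characters are orthonormal and self-dual.
\end{proof}

\begin{theorem}\label{main}
Let $L$ be any proper standard Levi subgroup, and $\lambda,\mu$ partitions with $\wK_{\lambda,\mu}(1)\neq0$. For $k\in\N$, consider the equality
\begin{equation}\label{stable}
K_{\lambda+k\kappa,\mu+k\kappa}(q)=\wK_{\lambda,\mu}(q).
\end{equation}
\begin{enumerate}
\item[(i)] For $SO_{2n+1}$, it holds if and only if $2(k+u)\geq h$.
\item[(ii)] For $Sp_{2n}$, it holds if $2(k+u)+1\geq h$. This condition is necessary when the coordinates of $\lambda$ and $\mu$ all have the same parity.
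\item[(iii)] For $SO_{2n}$, it holds if $2k\geq\lfloor\tau(\lambda,\mu)\rfloor$. This condition is necessary when $\tau(\lambda,\mu)$ is an integer, in particular when the coordinates of $\lambda$ and $\mu$ all have the same parity.
\end{enumerate}
Whenever one of these necessary conditions is violated, (\ref{stable}) already fails at $q=1$.
\end{theorem}

\begin{proof}
Assertion (iii) follows from Theorem \ref{general} and (\ref{incr}). For the statement on parity, note that a denominator $2$ in the definition of $\tau$ occurs only when $\zeta$ and $s_\alpha\xi$ have their coordinates in $\{0,\pm1\}$. They have the same number of nonzero coordinates, so the numerator is then even.

For (i) and (ii), set $\delta=1$ in type $B$ and $\delta=2$ in type $C$. Thus $\omega=\frac\delta2\kappa$, and we allow $k\in\frac\delta2\N$. Apply Proposition \ref{bgg} to $(\lambda+k\kappa,\mu+k\kappa)$. The only elements of length one and two in $W^M$ are $s_n$ and $s_ns_{n-1}$. Under the dot action they replace the last two coordinates $(x,y)$ by $(x,-y-\delta)$ and $(y-1,-x-1-\delta)$. Put
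\[
c=2(k+u)+\delta,\qquad b=\pi_1^+-\wh\lambda_1,\qquad l=\wh\lambda_1-\wh\lambda_2 .
\]
Then $\dim C^1=\mathfrak D(\varphi^1,\wh\nu)$ and $\dim C^2=\mathfrak D(\varphi^2,\wh\nu)$, where
\[
\varphi^1=\wh\lambda+(c+2b)\eps_1,\qquad\varphi^2=\varphi^1+(l+1)(\eps_1+\eps_2).
\]
Moreover
\[
\varphi^1\cup\wh\nu=\pi^++(c+b)\eps_1,\qquad\varphi^1\cap\wh\nu=\pi^-+b\eps_1 .
\]
Fix a Horn tuple attaining the minimum (\ref{horn}). Since $1$ belongs to both $J$ and $J_0$, its slack for $(\varphi^1,\wh\nu)$ is $h-c$.

\smallskip
\emph{Sufficiency.} If $c>h$, then $C^1=0$ by Lemma \ref{support} and Theorem \ref{fulton}. So (\ref{stable}) holds at $q=1$. With $j=2k/\delta$, the inequality $c>h$ reads $j+1>(h-2u)/\delta$. Hence $j_1(\lambda,\mu)\leq t$, where $t=\max(0,(h-2u)/\delta)$. By (\ref{horn}), dilating $\lambda$ and $\mu$ by $N$ multiplies $t$ by $N$. Corollary \ref{lift} gives $j_q(\lambda,\mu)\leq\lfloor t\rfloor$. So (\ref{stable}) holds whenever $c>h$, and this is the stated condition.

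\smallskip
\emph{Necessity when $b=0$.} In type $C$, choose $a$ with the parity of the coordinates. Then $\wh\lambda$, $\wh\nu$ and the $\wh\mu^{(p)}$ have even parts, and $h$ is even by (\ref{horn}). In both types, if $c\leq h$ we can therefore increase $k$ in $\frac\delta2\N$ until $c=h$. By (\ref{incr}), it suffices to show that (\ref{stable}) fails at $q=1$ for this $k$.

By the definition of $h$ and the converse in Lemma \ref{support}, we have $C^1\neq0$. Our Horn tuple has slack zero for $(\varphi^1,\wh\nu)$. Now replace $\varphi^1$ by $\varphi^2$. The union with $\wh\nu$ grows, and its first row grows by $l+1$. The intersection changes only in its second row, which grows by at most $l$ because $\wh\nu_2\leq\wh\nu_1\leq\wh\lambda_1$. The slack becomes negative, so $C^2=0$. Proposition \ref{bgg} gives
\[
K_{\lambda+k\kappa,\mu+k\kappa}(1)=\wK_{\lambda,\mu}(1)-\dim C^1<\wK_{\lambda,\mu}(1).
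\]
This argument takes place at $q=1$, and only requires $\mu$ to be $L$-dominant.

\smallskip
\emph{Necessity when $b>0$.} Consider the group of the same type and of rank $2n-m$, with Levi subgroup $\prod GL_{\eta_p}\times G_n$. Keep $a$ and the $\wh\mu^{(p)}$, and exchange $\wh\lambda$ with $\wh\nu$. Since $a\geq\pi_1^+$, this defines a dominant weight of the group and a dominant weight of its Levi subgroup. The data $\pi^\pm$, $u$ and $h$ are unchanged. By Lemma \ref{sym}, so are the multiplicities for all $k\in\N$. The new problem has $b=0$, and the previous case applies.
\end{proof}

\noindent\textbf{Remark.} If $G=SO_{2n+1}$ and $\wK_{\lambda,\mu}(1)=0$, then Lemma \ref{support} and Theorem \ref{fulton} give $\wK_{N\lambda,N\mu}(1)=0$ for all $N$. By (\ref{incr}) and Corollary \ref{lift} with $t=0$, the equality (\ref{stable}) holds for all $k$. The answer for $SO_{2n+1}$ is thus complete. In types $B$ and $C$, comparing Theorems \ref{general}(i) and \ref{main} on dilations shows that $\max(0,\tau)=\max(0,(h-2u)/\delta)$. So by Theorem \ref{general}(ii), the ranges in (ii) and (iii) are always exact up to a constant depending only on $n$.

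\begin{example}
Take $G=SO_{2n+1}$, $L=GL_p\times GL_{n-p}$ with $0<p<n$, and $\mu=0$. The constituents of $f$ are the $\wh\gamma$ such that $V_M(\gamma)$ has a nonzero $L$-invariant. These weights are $\gamma=(\beta_1,\beta_2,\dots,-\beta_2,-\beta_1)$, with $\beta$ a partition of length at most $\min(p,n-p)$. The condition $\wh\gamma\supset\wh\lambda$ means $\beta\subset\lambda$. Hence $h=\lambda_1+\lambda_n$, and (\ref{stable}) holds if and only if $2k\geq\lambda_1-\lambda_n$.
\end{example}

\subsection{Decomposition into polynomials of type $A$}

Suppose now that $m=0$, so that $L\subset M$. Write $K^{GL_n}_{\gamma,\mu}(q)$ for the polynomials attached to $L\subset GL_n$. For $\mu$ a partition, they have nonnegative coefficients by \cite{BMP}.

For $SO_{2n+1}$, define $\mathcal K$ and $\widetilde{\mathcal K}$ like $K$ and $\wK$, but with the weight $q^{1/2}$ on each short root. (This is the weight required by Lemma 3.2.3 of \cite{L1}, although the exponent is printed there as $2$.) In the other types set $\mathcal K=K$. Grouping the elements of $W$ into cosets of $S_n$ gives
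\begin{equation}\label{cosets}
\mathcal K_{\lambda,\mu}(q)=\sum_{w\in W^M}(-1)^{\ell(w)}q^{\frac{|w\circ\lambda|-|\mu|}2}\sum_\gamma[\C[U]\otimes V_M(w\circ\lambda):V_M(\gamma)]\,K^{GL_n}_{\gamma,\mu}(q).
\end{equation}
The term $w=1$ is $\widetilde{\mathcal K}_{\lambda,\mu}(q)$. By positivity, the term indexed by $w$ vanishes if and only if $\mathfrak D(\wh{w\circ\lambda},\emptyset)=0$.

\begin{corollary}\label{dec}
Suppose $m=0$, and let $\lambda,\mu$ be partitions with $\wK_{\lambda,\mu}(1)\neq0$. The identities
\begin{multline*}
\mathcal K_{\lambda+k\kappa,\mu+k\kappa}(q)=\widetilde{\mathcal K}_{\lambda,\mu}(q)\\
=q^{\frac{|\lambda|-|\mu|}2}\sum_\gamma[V(\lambda+k\kappa):V_M(\gamma+k\kappa)]\,K^{GL_n}_{\gamma,\mu}(q)
\end{multline*}
hold for all $k$ in the range given by Theorem \ref{main}. In the cases where that theorem asserts necessity, and so always for $SO_{2n+1}$, both identities fail for every other $k\in\N$.
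\end{corollary}

\begin{proof}
Let $b_\gamma(k)$ be the branching coefficient in the sum. By (\ref{incr}) and (\ref{cosets}) applied to $L=M$, it increases with $k$ to the limit $b_\gamma=[\C[U]\otimes V_M(\lambda):V_M(\gamma)]$. Restriction in stages gives
\[
K_{\lambda+k\kappa,\mu+k\kappa}(1)=\sum_\gamma b_\gamma(k)K^{GL_n}_{\gamma,\mu}(1).
\]
So both identities fail when (\ref{stable}) fails at $q=1$. When (\ref{stable}) holds at $q=1$, we get $b_\gamma(k)=b_\gamma$ for every $\gamma$ with $K^{GL_n}_{\gamma,\mu}(q)\neq0$, and the second identity follows.

In types $C$ and $D$, the first identity is (\ref{stable}). In type $B$, for $w\neq1$ the partition attached to $w\circ(\lambda+k\kappa)$ contains $\varphi^1=\wh\lambda+c\eps_1$. When $c>h$ it lies in no constituent of $f$, so only the term $w=1$ remains in (\ref{cosets}).
\end{proof}

\begin{example}\label{counter}
The parity hypothesis in Theorem \ref{main}(ii) cannot be removed. Take $G=Sp_8$, $L=GL_1\times GL_3$, $\lambda=(2,1,1,0)$, $\mu=0$ and $a=2$. Then $\wh\lambda=(2,1,1)$ and $f=s_{422}+s_{3221}+s_{2222}$. Since $s_{3221/211}=s_1^2s_{11}$ contains $s_{22}$, we have $\wK_{\lambda,\mu}(1)\neq0$. Here $h=2$ and $u=0$, so the theorem gives the range $k\geq1$.

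For $k=0$ we have $\varphi^1=(4,1,1)$, and $s_{422/411}=s_{11}$ does not have even rows. The other elements $w\neq1$ of $W^M$ give partitions with first part at least $5$. All the terms $w\neq1$ in (\ref{cosets}) therefore vanish, and (\ref{stable}) already holds for $k=0$.
\end{example}

\section{Question}

Suppose $\wK_{\lambda,\mu}(1)\neq0$. We have shown that $\lfloor\tau\rfloor$ gives the exact stable range for $SO_{2n+1}$, and Example \ref{counter} shows that it does not always do so for $Sp_{2n}$. For $SO_{2n}$ we have proved that it does when $\tau$ is an integer. Does it also when $\tau$ is half an odd integer? For $Sp_{2n}$, the example suggests that an exact formula for all partitions must combine Horn's inequalities with parity conditions, and we do not know such a formula.

\end{document}
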